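\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The optimal range of the product bound for $r$-cross-intersecting families with biases at least $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $r\ge2$ and $p_1,\dots,p_r\in[\frac12,1)$. We prove that the inequality
\[
\prod_{i=1}^r\mu_{p_i}(\F_i)\le\prod_{i=1}^rp_i
\]
holds for all $n$ and all $r$-cross-intersecting $\F_1,\dots,\F_r\subseteq2^{[n]}$ if and only if $p_1+\dots+p_r\le r-1$. For $r\ge3$, only a common $1$-star attains equality. The constant $\frac12$ cannot be lowered for any $r$.

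Chang, Liu and Liu proved this inequality when every $p_i$ is at most $\frac{r-1}{r}$, as conjectured by Frankl and Tokushige. That range meets the critical hyperplane $\sum_ip_i=r-1$ in a single point. Our proof works directly on the hyperplane. It merges the families into a few groups and then tests one family on two disjoint random sets at once.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} is the first of many results in which an intersection condition is best satisfied by fixing one element. We study this phenomenon for several families, each weighted by its own product measure. For $0<p<1$ and $\F\subseteq2^{[n]}$, write
\[
\mu_p(\F)=\sum_{A\in\F}p^{|A|}(1-p)^{n-|A|}.
\]
Families $\F_1,\dots,\F_r\subseteq2^{[n]}$ are \emph{$r$-cross-intersecting} if $A_1\cap\dots\cap A_r\neq\varnothing$ whenever $A_i\in\F_i$ for all $i$. For example, they may all equal a \emph{$1$-star} $\mathcal S_j=\{A\subseteq[n]:j\in A\}$. The question is for which biases this example is optimal, that is, when
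\begin{equation}\label{eq:main}
\prod_{i=1}^r\mu_{p_i}(\F_i)\le\prod_{i=1}^rp_i
\end{equation}
holds for all $r$-cross-intersecting families.

Frankl and Tokushige~\cite{FTbook} conjectured that $\max_ip_i\le\frac{r-1}{r}$ is sufficient, having earlier proved the equal-size uniform analogue~\cite{FT}. Chang, Liu and Liu settled the case of equal biases in~\cite{CLL1}, and then the full conjecture and its uniform version in~\cite{CLL2}.

\begin{theorem}[Chang--Liu--Liu~\cite{CLL1,CLL2}]\label{thm:CLL}
If $r\ge2$ and $0<p_i\le\frac{r-1}{r}$ for all $i$, then \eqref{eq:main} holds for all $r$-cross-intersecting families.
\end{theorem}

The natural obstruction, however, involves the sum of the biases rather than their maximum. Suppose that $\sum_ip_i>r-1$, and choose $\theta_i<p_i$ with $\sum_i\theta_i=r-1$. The families $\{A:|A|>\theta_in\}$ are $r$-cross-intersecting and their measures tend to $1$, so \eqref{eq:main} fails for large $n$. Our main result shows that there is no other obstruction when all biases are at least $\frac12$.

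\begin{theorem}\label{thm:main}
Let $r\ge2$, and let $p_1,\dots,p_r\in[\frac12,1)$ satisfy $p_1+\dots+p_r\le r-1$. If $\F_1,\dots,\F_r\subseteq2^{[n]}$ are $r$-cross-intersecting, then
\[
\prod_{i=1}^r\mu_{p_i}(\F_i)\le\prod_{i=1}^rp_i.
\]
For $r\ge3$, equality holds if and only if $\F_1=\dots=\F_r=\mathcal S_j$ for some $j\in[n]$.
\end{theorem}

For $r=3$, for instance, this covers $(\frac12,\frac34,\frac34)$ and $(0.55,0.55,0.9)$. The part of Theorem~\ref{thm:CLL} in which some bias is below $\frac12$ reduces at once to two families; see Section~\ref{sec:small}. The lower bound on the biases in Theorem~\ref{thm:main} is also sharp.

\begin{proposition}\label{prop:sharp}
For every $r\ge2$ and every $p_1\in(0,\frac12)$, there are $p_2,\dots,p_r\in[\frac12,1)$ with $\sum_ip_i=r-1$ for which \eqref{eq:main} fails.
\end{proposition}

We outline the proof of Theorem~\ref{thm:main}. The arguments of~\cite{CLL1,CLL2} raise the biases until their sum is $r-1$, and then apply the additive bound $\sum_i\mu_{p_i}(\F_i)\le r-1$. If the sum of the biases is already $r-1$, there is nothing to raise. The additive bound then allows all measures to equal $\frac{r-1}{r}$, which would violate \eqref{eq:main} unless the biases are equal. So we must show that a family can exceed the measure of a star only at an extra cost to the others.

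We keep the dual families and random ordered partitions of~\cite{CLL1}, together with the Fourier expansion used there for stability, and add four inequalities. The first bounds the loss in merging several families into their family of intersections. The second is a second-moment bound, which shows that in a counterexample essentially one family is larger than a star. The third, the doubling lemma, gives the extra cost of that family by testing it on two disjoint random sets; this is possible because its bias is at least $\frac12$. The doubling lemma suffices when the other families split into two groups of comparable weight. Otherwise we use a fourth inequality, based on an explicit estimate in the spirit of the Friedgut--Kalai--Naor theorem~\cite{FKN}.

The covariance bound behind the first two inequalities is the singular value estimate familiar from Hoffman-type arguments~\cite{FGL,STT}. Wan and Wang~\cite[Lemma~13]{WW} use a merging lemma for families of subspaces that are at least as large as stars. Our version must also handle families smaller than stars.

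\medskip\noindent\emph{Organization.}
Section~\ref{sec:pre} sets up the notation. The four inequalities are proved in Section~\ref{sec:ineq}, and Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} in Section~\ref{sec:proof}. Section~\ref{sec:concl} gives a uniform consequence and describes what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

We write $t_+=\max\{t,0\}$. A family is \emph{increasing} if it is closed under taking supersets. To increasing families $\F_i$ with biases $p_i\in(0,1)$ we attach the numbers
\begin{gather*}
q_i=1-p_i,\qquad \rho_i=q_i/p_i,\qquad g_i=\mu_{p_i}(\F_i),\qquad b_i=1-g_i,\\
x_i=g_i/p_i,\qquad z_i=x_i-1,\qquad \delta_i=p_i-g_i=b_i-q_i=-p_iz_i.
\end{gather*}
Thus \eqref{eq:main} says that $\prod_ix_i\le1$. Let $\varphi_i$ be the indicator function of the dual family: $\varphi_i(C)=1$ if and only if $[n]\setminus C\notin\F_i$. It is increasing and has mean $b_i$ under $\mu_{q_i}$. If the families are $r$-cross-intersecting, then
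\begin{equation}\label{eq:cover}
\sum_{i=1}^r\varphi_i(C_i)\ge1\quad\text{for every ordered partition $(C_1,\dots,C_r)$ of $[n]$,}
\end{equation}
where empty parts are allowed.

A \emph{critical system} is a tuple of $r\ge2$ increasing $r$-cross-intersecting families, with biases satisfying $\sum_iq_i=1$. Its \emph{random partition} places each element independently in $C_i$ with probability $q_i$, so that $C_i\sim\mu_{q_i}$. Taking expectations in \eqref{eq:cover} gives the additive bound of~\cite{CLL1,CLL2}:
\begin{equation}\label{eq:sum}
\sum_{i=1}^r\delta_i\ge0.
\end{equation}

For $\varnothing\ne G\subsetneq[r]$, the \emph{merged family} is
\[
\F_G=\Big\{\bigcap_{i\in G}A_i:A_i\in\F_i\text{ for }i\in G\Big\}.
\]
It is increasing. We give it the bias $p_G=1-q_G$, where $q_G=\sum_{i\in G}q_i$, and define $g_G,b_G,\delta_G,\varphi_G$ accordingly. Replacing the families indexed by $G$ with $\F_G$ yields another critical system. Put $C_G=\bigcup_{i\in G}C_i$. If $G$ is the disjoint union of nonempty sets $G_1$ and $G_2$, then
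\begin{equation}\label{eq:union}
\varphi_{G_1}(C_{G_1})=\varphi_{G_2}(C_{G_2})=0\ \Longrightarrow\ \varphi_G(C_G)=0.
\end{equation}
In particular, $\delta_G\le\delta_{G_1}+\delta_{G_2}$. Finally, let
\[
X_G=\prod_{i\in G}x_i,\qquad X_G^+=\prod_{i\in G}\max\{x_i,1\},\qquad X_G^-=\prod_{i\in G}\min\{x_i,1\}.
\]

\subsection{Biased Fourier analysis}

Under $\mu_q$, the functions $\chi_S(C)=\prod_{a\in S}(\mathbf 1_{a\in C}-q)/\sqrt{q(1-q)}$ form an orthonormal basis; see~\cite{OD}. For $f=\sum_S\widehat f(S)\chi_S$, put $W_1(f)=\sum_{|S|=1}\widehat f(S)^2$ and $W_{\ge2}(f)=\sum_{|S|\ge2}\widehat f(S)^2$.

Let $C\sim\mu_q$ and $C'\sim\mu_{q'}$ be coupled independently over the coordinates, with correlation coefficient $\theta$ in each coordinate. Expanding each function in the basis for its own bias, we have
\begin{equation}\label{eq:fourier}
\E[h(C')\mid C]=\sum_S\theta^{|S|}\widehat h(S)\chi_S(C),\qquad
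\Cov(f(C),h(C'))=\sum_{S\ne\varnothing}\theta^{|S|}\widehat f(S)\widehat h(S).
\end{equation}
If $C$ and $C'$ are always disjoint, then $\theta=-\sqrt{qq'/((1-q)(1-q'))}$. For two parts $C_i,C_k$ of the random partition, this is $-\sqrt{\rho_i\rho_k}$.

\subsection{Changing the bias}

We use the following known comparison; see~\cite[Lemma~2.6]{EKL} or~\cite[Lemma~3.2]{CLL1}.

\begin{lemma}\label{lem:comp}
If $\F$ is increasing, $0<p\le p'<1$ and $\mu_p(\F)=p^t$, then $\mu_{p'}(\F)\ge(p')^t$.
\end{lemma}

Consequently, when $p_i$ is raised, a ratio $x_i>1$ stays above $1$, and a ratio $x_i\le1$ does not decrease.

\section{Four inequalities}\label{sec:ineq}

All families in this section belong to a critical system.

\subsection{The merging lemma}

\begin{lemma}\label{lem:merge}
For $\varnothing\ne G\subsetneq[r]$, we have $g_G\ge X_G^+\big((1-\frac{q_G}2)X_G^--\frac{q_G}2\big)$. Equivalently,
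\begin{equation}\label{eq:merge}
\delta_G\le\Big(1-\frac{q_G}2\Big)(1-X_G)+\frac{q_G}2\,(X_G^+-1).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $|G|=1$ being immediate. Split $G$ into two nonempty sets, and in this proof let the subscripts $1,2$ refer to these two sets. Put $y_i=g_i/p_i$ and $c=1-q_G/2$. By \eqref{eq:union}, \eqref{eq:fourier}, Cauchy--Schwarz and AM--GM,
\[
g_G\ge g_1g_2-\sqrt{q_1y_1b_2\cdot q_2y_2b_1}\ge g_1g_2-\frac{q_1y_1b_2+q_2y_2b_1}{2}=\Phi(y_1,y_2),
\]
where $\Phi(y_1,y_2)=cy_1y_2-(q_1y_1+q_2y_2)/2$.

Let $a_i=1-X_i^-$, $m_i=(1-q_i/2)/p_i$ and $y_i^0=1-m_ia_i$. The induction hypothesis says that $y_i\ge X_i^+y_i^0$. We may assume that $T:=cX_G^--q_G/2$ is positive, and then $y_i^0>0$. Since $m_i\ge1$ and $(c-q_i/2)m_i\le c$,
\begin{align*}
\Phi(y_1^0,y_2^0)&=1-q_G-\sum_{i=1}^2\Big(c-\frac{q_i}2\Big)m_ia_i+cm_1m_2a_1a_2\\
&\ge1-q_G-c(a_1+a_2-a_1a_2)=T.
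\end{align*}
The function $\Phi(y_1,y_2)/(y_1y_2)$ is increasing in each positive variable. Hence $\Phi(y_1,y_2)\ge X_1^+X_2^+\,\Phi(y_1^0,y_2^0)\ge X_G^+T$.
\end{proof}

\subsection{The second-moment lemma}

\begin{lemma}\label{lem:second}
Partition $[r]$ into nonempty sets $I$ and $J$. Suppose that $q_i\le\frac12$ for $i\in I$, and that $\varepsilon:=q_J\le\frac12$. Put $\rho=\varepsilon/(1-\varepsilon)$, $Z=\sum_{i\in I}z_i$ and $D=\sum_{i\in I}p_iz_i$. Then
\[
\delta_J\ge(2+\rho)D-\rho Z-\frac{D^2}{1-\varepsilon}+\rho\sum_{i\in I}p_iz_i^2.
\]
\end{lemma}

\begin{proof}
All sums over $i$ and $k$ run over $I$. Let $L=1-\sum_i\E[\varphi_i(C_i)\mid C_J]$, so that $\E L=\varepsilon+D$. By \eqref{eq:cover}, $L\le0$ whenever $\varphi_J(C_J)=0$. Therefore $\varphi_J(C_J)\ge2L-L^2$.

We claim that
\begin{equation}\label{eq:varL}
\Var L\le\rho\Big(\sum_i\rho_ib_ig_i-\sum_{i\ne k}\Cov(\varphi_i(C_i),\varphi_k(C_k))\Big).
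\end{equation}
Fix $S$ with $|S|=l\ge1$, and put $c_i=\widehat\varphi_i(S)$ and $\Lambda=\sum_i\rho_i^{l/2}c_i$. By \eqref{eq:fourier}, it suffices to check that
\[
\rho^{l-1}\Lambda^2\le\sum_i\rho_ic_i^2-(-1)^l\Big(\Lambda^2-\sum_i\rho_i^lc_i^2\Big).
\]
For odd $l$, this holds because $\rho,\rho_i\le1$. For even $l$, it reads $(1+\rho^{l-1})\Lambda^2\le\sum_i(\rho_i+\rho_i^l)c_i^2$. This follows from Cauchy--Schwarz, since
\[
\sum_i\frac{\rho_i^{l-1}}{1+\rho_i^{l-1}}\le\sum_iq_i=\frac1{1+\rho}\le\frac1{1+\rho^{l-1}}.
\]

Each covariance in \eqref{eq:varL} is at least $-b_ib_k$. Also $\rho_ig_i-b_i=z_i$. Hence $\Var L\le\rho\big((1-\varepsilon-D)^2+\sum_ib_iz_i\big)$, and so
\[
\E L^2\le\varepsilon+\frac{D^2}{1-\varepsilon}+\rho\sum_ib_iz_i.
\]
Now use $\varepsilon+\delta_J\ge2\E L-\E L^2$ and $\sum_ib_iz_i=Z-D-\sum_ip_iz_i^2$.
\end{proof}

\subsection{The doubling lemma}

The additive bound gives $\sum_{i\ne1}\delta_i\ge p_1z_1$. The next lemma improves the coefficient of $z_1$.

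\begin{lemma}\label{lem:double}
Suppose that $q_1\le\frac12$. Partition $[r]\setminus\{1\}$ into nonempty sets $G,H$ with $q_H\le q_G$, and put $t=\min\{q_H/q_1,\frac12\}$ and $K=4t(1-t)$. Then
\[
\delta_G+\delta_H\ge z_1(p_1+Kb_1).
\]
\end{lemma}

\begin{proof}
Place each element independently into one of six cells, with the following probabilities: $tq_1$ for each of $H^+,H^-$; $(1-t)q_1$ for each of $G^+,G^-$; $q_H-tq_1$ for $H^0$; and $q_G-(1-t)q_1$ for $G^0$. These numbers are nonnegative and sum to $1$. Put $f=1-\varphi_1$ and
\begin{gather*}
N=f(G^+\cup H^+)+f(G^-\cup H^-),\qquad N'=f(G^+\cup H^-)+f(G^-\cup H^+),\\
M=\sum_{\sigma\in\{+,-\}}\big(\varphi_G(G^\sigma\cup G^0)+\varphi_H(H^\sigma\cup H^0)\big).
\end{gather*}
For all signs $\sigma,\tau$, the sets $G^{-\sigma}\cup H^{-\tau}$, $G^\sigma\cup G^0$ and $H^\tau\cup H^0$ form a copy of the random partition for $(\F_1,\F_G,\F_H)$. By \eqref{eq:cover}, $M\ge\max\{N,N'\}$. Taking expectations gives
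\begin{equation}\label{eq:double}
\delta_G+\delta_H\ge p_1z_1+\tfrac12\E(N'-N)_+.
\end{equation}

Condition on $R=G^0\cup H^0$. Then $U=G^+\cup H^+$ is a uniform subset of $[n]\setminus R$, and $U'=G^+\cup H^-$ arises from $U$ by flipping each coordinate independently with probability $t$. Let $\psi$ be a Boolean function on this cube that is invariant under complementation, with mean $\pi$. Its Fourier expansion has only even levels, so
\[
\PP(\psi(U')\ne\psi(U))=2\sum_{S\ne\varnothing}\big(1-(1-2t)^{|S|}\big)\widehat\psi(S)^2\ge2K\pi(1-\pi).
\]
Apply this to the indicators of $N=2$ and $N=0$, with conditional means $\pi_2$ and $\pi_0$. Writing $m=\pi_2-\pi_0=2\E[f(U)\mid R]-1$, we obtain
\[
\E[(N'-N)_+\mid R]=\tfrac12\E\big[|N'-N|\mid R\big]\ge K\big(\pi_2(1-\pi_2)+\pi_0(1-\pi_0)\big)\ge Km(1-m).
\]
The sets $U\sim\mu_{q_1}$ and $R\sim\mu_{1-2q_1}$ are disjoint. So \eqref{eq:fourier} gives $\Var m\le4\cdot\frac{1-2q_1}{2p_1}\,g_1b_1$, which is also true when $q_1=\frac12$ and $R$ is empty. Since $\E m=2g_1-1$,
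\[
\E[m(1-m)]\ge2b_1(2g_1-1)-2(1-2q_1)x_1b_1=2b_1z_1.
\]
Substituting into \eqref{eq:double} completes the proof.
\end{proof}

\subsection{A family with bias close to \boldmath$1$}

We first show that a Boolean function whose mean lies strictly between $s$ and $2s$ has an explicit amount of weight above level one.

\begin{lemma}\label{lem:FKN}
Let $0<s\le\frac16$ and $0\le\gamma\le1$. If a Boolean function $f$ has mean $s(1+\gamma)$ under $\mu_s$, then
\[
w:=\frac{W_{\ge2}(f)}{s(1-s)}\ge(1-4s)\gamma(1-\gamma).
\]
\end{lemma}

\begin{proof}
Put $\beta=1+\gamma$ and $\rho=s/(1-s)$. Let $m$ be $\lfloor1/s\rfloor$ or $\lfloor1/s\rfloor+1$, and put $\kappa=ms$ and $e=|\kappa-1|\le s$. We construct sets $C^1,\dots,C^m\sim\mu_s$. Independently for each element, choose a number in $\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$ with mean $\kappa$, and put the element in that many of the sets, chosen uniformly.

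Let $-\ell$ be the coordinatewise correlation of two of these sets; clearly $\ell\le\rho$. The number of sets containing a given element has variance
\[
e(1-e)=ms(1-s)\big(1-(m-1)\ell\big),
\]
so $0\le(m-1)\ell\le1$. For $N=\sum_{i}f(C^i)$, formula \eqref{eq:fourier} gives
\[
\Var N\le m\big(1-(m-1)\ell\big)\Var f+m(1+\ell)W_{\ge2}(f)\le e(1-e)\beta(1-\rho\gamma)+\kappa w.
\]
As $N$ is an integer, $\E(N-1)(N-2)\ge0$; that is, $\Var N\ge(\kappa\beta-1)(2-\kappa\beta)$. Using $(1-e)\rho\ge e$, we get
\[
\kappa w\ge(\kappa\beta-1)(2-\kappa\beta)-e(1-e)\beta+e^2\beta\gamma.
\]
Write the two values of $\kappa$ as $1+e_1$ and $1-e_2$, where $e_1+e_2=s$. Expanding the right-hand side in the two cases yields
\[
(1+s)w\ge\gamma(1-\gamma-2e_1\beta),\qquad w\ge(1-\gamma)(\gamma-2e_2\beta).
\]
Adding these with weights $1-\gamma$ and $\gamma$ gives $(1+s(1-\gamma))w\ge\gamma(1-\gamma)(1-2s\beta)$. Finally, $1-2s\beta\ge(1-4s)(1+s(1-\gamma))$.
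\end{proof}

\begin{lemma}\label{lem:corner}
Let $(\F_1,\F_2,\F_H)$ be a critical system with $q_1,q_2\le\frac12$, $s:=q_H\le\frac16$ and $z_1\ge0$. Put
\[
\rho=\frac s{1-s},\qquad u=(-z_2)_+,\qquad\Theta=\frac{2(p_1z_1+p_2z_2-s\rho u)}{1+\rho u}.
\]
If $(\delta_H)_+\le\bar\delta<1-s$, then
\begin{equation}\label{eq:corner}
\Big(1-\frac{\bar\delta}{1-s}\Big)\Theta\le\bar\delta\left(\frac56+\frac\rho2-\frac{1-6s}2\Big(1-\frac{\bar\delta}s\Big)_+\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=\delta_H/s$, $x=g_H/(1-s)=1-\rho\gamma$, $w=W_{\ge2}(\varphi_H)/(s(1-s))$, and
\[
V=\frac{W_1(\varphi_H)+\rho W_{\ge2}(\varphi_H)}{s(1-s)}=(1+\gamma)x-(1-\rho)w.
\]
By \eqref{eq:cover}, $(1-\varphi_H)(\varphi_1+\varphi_2-1)\ge0$ on the random partition. Taking expectations and using \eqref{eq:fourier} and Cauchy--Schwarz,
\[
g_H(s+p_1z_1+p_2z_2)\le-\sum_{i=1}^2\Cov(\varphi_H,\varphi_i)\le s\sqrt V\sum_{i=1}^2\sqrt{q_ib_ix_i}.
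\]
Here $\sqrt{q_ib_ix_i}\le(q_i+b_ix_i)/2\le q_i-(\frac12-q_i)z_i$. Since $0\le\frac12-q_i\le s$, the last sum is at most $1-s+su=(1-s)(1+\rho u)$. Rearranging gives
\begin{equation}\label{eq:theta}
x\Theta\le2s(\sqrt V-x).
\end{equation}

If $\gamma\le0$, then $V\le x^2$, so $\Theta\le0$ and \eqref{eq:corner} holds. Let $\gamma>0$, and put $\alpha=\frac56+\frac\rho2$ and $\eta=\frac{1-6s}2$. We claim that
\begin{equation}\label{eq:sqrt}
2(\sqrt V-x)\le\gamma\big(\alpha-\eta(1-\gamma)_+\big).
\end{equation}
Suppose first that $\gamma\le1$, and put $\Lambda=\alpha-\eta(1-\gamma)$. We need $(V-x^2)/\gamma\le x\Lambda+\gamma\Lambda^2/4$. By Lemma~\ref{lem:FKN}, the left-hand side is at most $x(1+\rho)-(1-\rho)(1-4s)(1-\gamma)$. The right-hand side is at least $x\alpha+\gamma\alpha^2/4-\eta(1+\alpha/2)(1-\gamma)$. So it suffices that
\[
F(\gamma):=(1-\rho\gamma)(\alpha-1-\rho)+\frac{\gamma\alpha^2}4+(1-\gamma)\Big((1-\rho)(1-4s)-\eta\big(1+\tfrac\alpha2\big)\Big)\ge0.
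\]
The function $F$ is affine, $F(1)=(\frac1{12}-\frac{3\rho}4)^2$, and
\[
F(0)=(1-6s)\Big(\frac{5-8s}{6(1-s)}-\frac{2+\alpha}4\Big)\ge(1-6s)\Big(\frac{11}{15}-\frac{11}{15}\Big)=0.
\]
For $\gamma\ge1$, use $\sqrt V-x\le\sqrt{(1+\gamma)(1-\rho\gamma)}-(1-\rho\gamma)$. This upper bound is concave in $\gamma$ and vanishes at $0$. At $\gamma=1$ it is at most $\alpha/2$, because $F(1)\ge0$. This proves \eqref{eq:sqrt}.

Now \eqref{eq:theta} and \eqref{eq:sqrt} give \eqref{eq:corner} with $\delta_H$ in place of $\bar\delta$. The right-hand side of \eqref{eq:corner} is nonnegative and increasing in $\bar\delta$, while the positive factor on the left is decreasing. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The critical case}

\begin{theorem}\label{thm:critical}
In a critical system with all $q_i\le\frac12$, if some $x_i>1$, then $\prod_ix_i<1$.
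\end{theorem}

\begin{proof}
Suppose that $\prod_ix_i\ge1$. Let $I=\{i:x_i>1\}$ and $J=[r]\setminus I$. If two indices in $I$ satisfy $q_i+q_k\le\frac12$, merge their families. By Lemma~\ref{lem:merge}, the merged family has ratio at least $x_ix_k$, so we still have a counterexample. We may thus assume that $q_i+q_k>\frac12$ for all distinct $i,k\in I$. In particular, $|I|\le3$.

By \eqref{eq:sum}, $J\ne\varnothing$. Also $r\ge3$, since for $r=2$ both biases are $\frac12$ and \eqref{eq:sum} gives $x_1+x_2\le2$. Relabel so that $1\in I$ and $q_1=\max_{i\in I}q_i$. Write
\[
p=p_1,\qquad z=z_1,\qquad\varepsilon=q_J,\qquad T=1-1/X_I.
\]
Since $X_J\ge1-T$, inequality \eqref{eq:merge} gives
\begin{equation}\label{eq:J}
\delta_J\le(1-\varepsilon/2)T.
\end{equation}

\medskip\noindent\emph{Step 1. We have $|I|\le2$, and if $I=\{1,j\}$ then $z_j<\varepsilon z/(4-3\varepsilon)$.}

Suppose that $|I|\ge2$, so that $\varepsilon<\frac12$. Use the notation of Lemma~\ref{lem:second}. We have
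\[
\frac{D^2}{1-\varepsilon}-\rho\sum_{i\in I}p_iz_i^2\le\frac43D^2.
\]
For $|I|=3$, this holds because $\varepsilon<\frac14$. For $|I|=2$, Cauchy--Schwarz gives $\sum_{i\in I}p_iz_i^2\ge D^2/(1+\varepsilon)$, so the left-hand side is at most $D^2/(1-\varepsilon^2)$.

Put $c=1-\varepsilon/2$, $e_0=\varepsilon^2/(4-2\varepsilon)<\varepsilon/6$ and $\sigma=D/Z-\frac12-e_0$. Thus $\sigma+e_0$ is the average of the numbers $e_i=\frac12-q_i$, $i\in I$, with weights $z_i$. Since $(2+\rho)(\frac12+e_0)-\rho=c$, Lemma~\ref{lem:second} and \eqref{eq:J} give
\[
c(Z-T)+(2+\rho)\sigma Z\le\tfrac43D^2.
\]
Moreover, $D\le\delta_J\le cT\le1$ by \eqref{eq:sum}. If $\sigma\ge0$, then dividing by $cTZ$ yields
\begin{equation}\label{eq:step1}
\frac1T-\frac1Z+\frac23\sigma\le\frac23+\frac43e_0.
\end{equation}

If $|I|=3$, then $e_i>\varepsilon$ for all $i\in I$, so $\sigma>2e_0$. Also $T\le1-(1+Z/3)^{-3}$, which gives $1/T-1/Z\ge\frac23$. This contradicts \eqref{eq:step1}.

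Now let $I=\{1,j\}$ and $\omega=\min\{z,z_j\}/Z$. Then $1/T-1/Z\ge1-\omega(1-\omega)$. Since $e_1+e_j=\varepsilon$, we also have $\sigma+e_0\ge\varepsilon\omega$. Suppose that $\sigma\ge0$. If $\omega\le\frac13$, the left-hand side of \eqref{eq:step1} is at least $\frac79$. If $\omega>\frac13$, then $\sigma>e_0$, and the left-hand side exceeds $\frac34+\frac23e_0$. Both cases contradict $e_0<\frac1{12}$.

Hence $\sigma<0$. As $e_j\ge e_1$, the inequality $z_j\ge z$ would give $\sigma+e_0\ge\varepsilon/2>e_0$. So $z_j<z$ and $\varepsilon z_j/Z<e_0$, which is the claim.

From now on, put $z'=z_j$ if $I=\{1,j\}$, and $z'=0$ if $I=\{1\}$. In both cases $z'\le z/5$.

\medskip\noindent\emph{Step 2. The cost of the first family.}

Merge all families except $\F_1$. By \eqref{eq:sum} and \eqref{eq:merge},
\[
pz\le\Big(1-\frac p2\Big)\frac z{1+z}+\frac{pz}{10}.
\]
Hence $\frac12\le p\le10/(14+9z)$, and in particular $z\le\frac23$. Put $\zeta=2-2/\sqrt{1+z}$. Since $1+3z/7\le\sqrt{1+z}\le1+z$, we have
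\begin{equation}\label{eq:zeta}
\frac{3z}5\le\frac z{1+z}\le\zeta\le\frac{7z}{7+5z}.
\end{equation}
Define $k(s)=\frac12+4s-8s^2$ for $s\le\frac16$, and $k(s)=\frac{17}{18}$ for $s\ge\frac16$. We claim that every partition of $[r]\setminus\{1\}$ into nonempty sets $G,H$ with $s=q_H\le q_G$ satisfies
\begin{equation}\label{eq:cost}
\delta_G+\delta_H>k(s)\zeta.
\end{equation}
In Lemma~\ref{lem:double} we have $t\ge\min\{2s,\frac13\}$, so $K\ge K_0:=2k(s)-1\in[0,\frac89]$. By \eqref{eq:zeta}, it suffices to prove
\[
p+K_0(1-p-pz)>\frac{1+K_0}2\cdot\frac7{7+5z}.
\]
This is affine in $K_0$ and in $p$ separately, and it is clear for $K_0=0$. For $K_0=\frac89$, at $p=\frac12$ and $p=10/(14+9z)$, it becomes $29z-40z^2>0$ and $42+37z-80z^2>0$ respectively. Both hold for $0<z\le\frac23$.

\medskip\noindent\emph{Step 3. If $I=\{1,j\}$, then $q_j<\frac1{10}$.}

Keep $c=1-\varepsilon/2$. Suppose first that $\varepsilon<\frac16$. Then $z'<z/21$ by Step~1. Put $Y=T/(1-T)=z+z'+zz'$, so that $Y<1$ and $zz'\le\frac2{63}Y$. Apply Lemma~\ref{lem:corner} to $(\F_1,\F_j,\F_J)$ with $\bar\delta=cT$. Here $u=0$, $\Theta\ge z+z'\ge\frac{61}{63}Y$, and $\bar\delta/(1-\varepsilon)\le\frac{11}{10}T$. The left-hand side of \eqref{eq:corner} is therefore at least
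\[
\tfrac{61}{63}Y\big(1-\tfrac{11}{10}T\big)=\tfrac{61}{63}T\big(1-\tfrac Y{10}\big)\ge\tfrac{61}{70}T.
\]
The right-hand side is at most $(\frac56+\frac{2\varepsilon}{15})T\le\frac{77}{90}T$, a contradiction.

Suppose next that $\varepsilon\ge\frac16$ and $q_j\ge\frac1{10}$. We have $T\le(z+z')/(1+z)$ and $z'\le2\varepsilon z/5$. By \eqref{eq:J} and \eqref{eq:zeta},
\[
\delta_J+\delta_j\le\frac{cz+(c-p_j)z'}{1+z}\le\Big(c+\frac{2\varepsilon}5\Big(q_j-\frac\varepsilon2\Big)_+\Big)\zeta.
\]
If $q_j\le\frac16$, then $\varepsilon\ge\frac12-q_j\ge2q_j$. The coefficient of $\zeta$ is then $c\le\frac34+\frac{q_j}2\le k(q_j)$. If $q_j>\frac16$, then $q_j\le(1-\varepsilon)/2$ gives $q_j-\varepsilon/2\le\frac13$. The coefficient is then at most $1-\frac{11}{30}\varepsilon<\frac{17}{18}$. Both cases contradict \eqref{eq:cost} for the partition into $\{j\}$ and $J$.

\medskip
Now choose a partition of $[r]\setminus\{1\}$ into $G,H$ with $s=q_H\le q_G$ and $s$ as large as possible.

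\medskip\noindent\emph{Step 4. The case $s\ge\frac16$.}

Put $u=1-X_G$ and $a=1-X_H$. Since $X_GX_H\ge1/(1+z)$, AM--GM gives $u+a\le\zeta$. Also $z'\le\zeta/3$ by \eqref{eq:zeta}. If $G\subseteq J$, then $u\ge0$, and \eqref{eq:merge} gives
\[
\delta_G+\delta_H\le\Big(1-\frac s2\Big)(u+a)+\frac{sz'}2\le\Big(1-\frac s3\Big)\zeta\le\frac{17}{18}\zeta.
\]
Otherwise $I=\{1,j\}$ with $j\in G$, and $a\ge0$. The set $G_0=G\setminus\{j\}$ satisfies $q_{G_0}>\frac14-\frac1{10}=\frac3{20}$ and $0\le1-X_{G_0}\le u+z'$. Applying \eqref{eq:merge} to $G_0$ and $H$,
\[
\delta_G+\delta_H\le\delta_{G_0}-p_jz'+\delta_H\le\frac{37}{40}(u+z'+a)-\frac9{10}z'\le\frac{14}{15}\zeta.
\]
Both bounds contradict \eqref{eq:cost}.

\medskip\noindent\emph{Step 5. The case $s<\frac16$.}

Here $q_G=p-s>\frac13$. If $G$ had two or more members, moving the one with the least $q_i$ to $H$ would increase $s$. So we may write $G=\{2\}$. By Step~3, $2\in J$, and clearly $p_2\le\frac12+s$. Put $u=1-x_2\in[0,1)$, and define $a$ by
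\[
(1+z)(1-u)(1-a)=1.
\]
Then $u+a\le\zeta$ and $1-X_H\le a$. By \eqref{eq:merge},
\begin{equation}\label{eq:deltaH}
\delta_H\le\Big(1-\frac s2\Big)a+\frac{sz}{10}.
\end{equation}

We first bound $u$. Put $\lambda=1-6s$. Combining \eqref{eq:cost} and \eqref{eq:deltaH} with $z/10\le\zeta/6$ gives
\[
\Big(k(s)-\frac s6\Big)(u+a)<\Big(\frac12+s\Big)u+\Big(1-\frac s2\Big)a,
\]
that is, $s(17-48s)u<\lambda(3-8s)a$. Hence
\begin{equation}\label{eq:u}
a>0\qquad\text{and}\qquad su\le\lambda a/5.
\end{equation}
Since $z=(1+z)(u+a-ua)\le\frac53(u+a)$, it follows from \eqref{eq:deltaH} and \eqref{eq:u} that
\[
\delta_H\le\bar\delta:=da,\qquad\text{where }d=1-\frac s3+\frac\lambda{30}=\frac{31}{30}-\frac{8s}{15}.
\]
With $\rho=s/(1-s)\le\frac{6s}5$, we record that
\[
1\le\frac d{1-s}\le\frac{17}{15},\qquad d\Big(\frac56+\frac\rho2\Big)\le d\Big(\frac56+\frac{3s}5\Big)\le\frac{17}{18}\cdot\frac{14}{15}<\frac89.
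\]

Put $Y=a/(1-a)=(1+z)(1-u)-1\le\frac23$ and $\gamma=\bar\delta/s$. As $a\le\frac25$, Lemma~\ref{lem:corner} applies to $(\F_1,\F_2,\F_H)$ and $\bar\delta$. Since $z=(Y+u)/(1-u)\ge(Y+u)(1+u)$ and $s+s\rho=\rho$,
\[
\Theta\ge\frac{z-(1+2\rho)u}{1+\rho u}\ge Y-\Delta,\qquad\text{where }\Delta=u(L-u)_+,\quad L=2\rho-(1-\rho)Y.
\]
The factor $1-\bar\delta/(1-s)$ lies between $1-\frac{17}{15}a$ and $1-a$. So the left-hand side of \eqref{eq:corner} is at least $a(1-2Y/15-\Delta/Y)$. Dividing \eqref{eq:corner} by $a$ and using $d/2\ge\frac25$, we obtain
\begin{equation}\label{eq:last}
\frac{2Y}{15}+\frac\Delta Y>\frac19+\frac{2\lambda}5(1-\gamma)_+.
\end{equation}
We show that this is impossible.

Suppose that $L\le Y$, and use $\Delta\le L_+^2/4$. If $Y\le\frac29$, the left-hand side of \eqref{eq:last} is at most $\frac{23}{60}Y\le\frac{23}{270}$. If $\frac29\le Y\le\frac23$, then, as $\rho\le\frac15$, it is at most
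\[
\frac{2Y}{15}+\frac{(2-4Y)_+^2}{100Y}.
\]
This function is convex, with endpoint values $\frac{23}{270}$ and $\frac4{45}$. All these numbers are less than $\frac19$.

Suppose that $L>Y$. Then $Y<2\rho/(2-\rho)\le4s/3$ and $\Delta\le u(L-Y)+Y^2/4$. Also $\bar\delta-Y\le Y/30\le2s/45$. Therefore
\[
L-Y=2(s-\bar\delta)+2(\bar\delta-Y)+2\rho s+\rho Y\le s\Big(2(1-\gamma)+\frac4{45}+4s\Big).
\]
By \eqref{eq:u}, $u/Y\le\lambda/(5s)$. So the left-hand side of \eqref{eq:last} is at most
\[
\frac{2\lambda}5(1-\gamma)_++\frac4{225}+\frac{4s\lambda}5+\frac{23s}{45}.
\]
The last two terms sum to $\frac{59}{45}s-\frac{24}5s^2<\frac9{100}$, and $\frac4{225}+\frac9{100}<\frac19$. This contradicts \eqref{eq:last} and completes the proof.
\end{proof}

\subsection{Proof of the product bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to up-closures preserves the $r$-cross-intersecting property, and it strictly increases the measure of any family that is not increasing. So we may assume that the families are increasing and that $\prod_ix_i\ge1$. In particular, each family contains $[n]$. We have $\sum_iq_i\ge1$ and $q_i\le\frac12$.

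Suppose that $I=\{i:x_i>1\}$ is nonempty. If $\sum_{i\in I}q_i\ge1$, then $|I|\ge2$, and the families indexed by $I$ are $|I|$-cross-intersecting. Scale their $q_i$ down so that they sum to $1$. By Lemma~\ref{lem:comp}, all ratios remain above $1$, contradicting \eqref{eq:sum}.

If $\sum_{i\in I}q_i<1$, scale down only the $q_i$ with $i\notin I$, by a common factor, so that $\sum_{i=1}^rq_i=1$. By Lemma~\ref{lem:comp}, the product of the ratios does not decrease. This contradicts Theorem~\ref{thm:critical}. Hence $x_i=1$ for all $i$, which proves the inequality.

Now let $r\ge3$, and scale all $q_i$ down so that they sum to $1$. The new ratios are at least $1$, so equality holds in \eqref{eq:sum}. Thus $\sum_i\varphi_i(C_i)=1$ for every ordered partition. We finish with the classical three-part characterization of ultrafilters. Since $\varphi_i(\varnothing)=0$, we have $\varphi_i(C)+\varphi_k([n]\setminus C)=1$ whenever $i\ne k$. As $r\ge3$, all the $\varphi_i$ equal one function $\varphi$.

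Choose a minimal set $C$ with $\varphi(C)=1$, and take $j\in C$. If $|C|\ge2$, then $\varphi$ vanishes on each of $\{j\}$, $C\setminus\{j\}$ and $[n]\setminus C$, contradicting \eqref{eq:cover}. So $C=\{j\}$. It follows that $\varphi$ is the indicator of $\mathcal S_j$, and hence $\F_i=\mathcal S_j$ for every $i$. The converse is clear.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We extend a two-family construction appearing in~\cite{Tok}. Let $n=m+1$ and $B=\{2,\dots,n\}$, and take
\[
\F_1=\{A:1\in A\text{ or }B\subseteq A\},\quad\F_2=\{A:1\in A,\ A\cap B\ne\varnothing\},\quad\F_i=\{[n]\}\ \ (i\ge3).
\]
These families are $r$-cross-intersecting. Put $p_i=1-\eta$ for $i\ge3$, and $p_2=1-p_1+(r-2)\eta$. As $\eta\downarrow0$, the product $\prod_ix_i$ tends to
\[
\Big(1+\frac{1-p_1}{p_1}\,p_1^m\Big)(1-p_1^m).
\]
Since $p_1<\frac12$, this exceeds $1$ for large $m$. Fix such an $m$ and take $\eta$ small.
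\end{proof}

\section{Concluding Remarks}\label{sec:concl}

\subsection{A uniform consequence}

\begin{cor}
Let $\alpha_1,\dots,\alpha_r\in[\frac12,1)$ satisfy $\sum_i\alpha_i<r-1$, and let $k_i/n\to\alpha_i$. If $\mathcal A_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, are $r$-cross-intersecting, then
\[
\prod_{i=1}^r|\mathcal A_i|\le(1+o(1))\prod_{i=1}^r\binom{n-1}{k_i-1}.
\]
\end{cor}

\begin{proof}
We argue as in~\cite[Corollary~5.1]{CLL1}. Fix $p_i\in(\alpha_i,1)$ with $\sum_ip_i\le r-1$. By the local LYM inequality and the law of large numbers, the up-closure of $\mathcal A_i$ has $\mu_{p_i}$-measure at least $(1-o(1))|\mathcal A_i|/\binom n{k_i}$. Apply Theorem~\ref{thm:main} and let $p_i\downarrow\alpha_i$.
\end{proof}

\subsection{Biases below one half}\label{sec:small}

Suppose that $p_1<\frac12$, and put $\Pi=p_2\cdots p_r$. The intersection of independent random sets with biases $p_2,\dots,p_r$ has bias $\Pi$. Hence
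\[
\mu_\Pi(\F_{\{2,\dots,r\}})\ge\prod_{i\ge2}\mu_{p_i}(\F_i).
\]
If $\Pi\le\frac12$, then \eqref{eq:main} follows from the case $r=2$ of Theorem~\ref{thm:CLL}. Since $(1-1/r)^{r-1}\le\frac12$, this observation and Theorem~\ref{thm:main} together cover the whole range of Theorem~\ref{thm:CLL}.

On the other hand, the construction in Proposition~\ref{prop:sharp} with $m=1$ has $\prod_ix_i=(2-p_1)\Pi$. So the validity of \eqref{eq:main} is now decided for all biases in $(0,1)$, except when
\begin{equation}\label{eq:open}
p_1<\frac12<p_2\cdots p_r\le\frac1{2-p_1}
\end{equation}
after relabelling.

\subsection{Further questions}

\begin{itemize}
\item \emph{The remaining biases.} We do not settle the range \eqref{eq:open}. For $r=2$ it was studied by Tokushige~\cite{Tok}, and infinitely many competing constructions already appear there. Is \eqref{eq:main} true in this range under the additional assumption $\sum_{i\ge2}(1-p_i)\ge\frac12$?

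\item \emph{The exact uniform bound.} Does $\prod_i|\mathcal A_i|\le\prod_i\binom{n-1}{k_i-1}$ hold for $r$-cross-intersecting $\mathcal A_i\subseteq\binom{[n]}{k_i}$ whenever $n/2\le k_i<n$ and $\sum_ik_i\le(r-1)n$? Our proofs of Lemmas~\ref{lem:double} and~\ref{lem:FKN} use the independence of the coordinates and do not transfer directly to the slice.
\end{itemize}

\end{document}
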